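\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbb P}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
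\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{assA}{Assumption $(\star)$}
\newtheorem*{assB}{Assumption $(\dagger)$}
\newtheorem*{rw}{Motivation and earlier work}
\newtheorem*{str}{Method of proof}
\newtheorem*{plan}{Outline of the paper}

\begin{document}

\title{Perverse coherent sheaves for contractions\\ with higher dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon X\to Y$ be a proper morphism with $\rR f_*\cO_X=\cO_Y$. If the fibers have dimension at most one, then $\Db(X)$ carries Bridgeland's perverse t-structure. Kuznetsov, Liu and Perry raised the problem of constructing it for arbitrary fibers. We prove that it exists when the fibers have dimension at most two, and that this bound is sharp: every smooth projective variety of dimension at least four is the target of a composition of two smooth blow-ups for which it does not exist. The same examples give semiorthogonal components on which the standard t-structure does not connectively induce a t-structure.
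\end{abstract}

\section{Introduction}

The derived category of a variety $X$ contains many abelian categories besides $\Coh(X)$, and some of them reflect the birational geometry of $X$. In 2002, Bridgeland attached hearts of perverse coherent sheaves to a birational contraction $f\colon X\to Y$ with fibers of dimension at most one \cite{Bri}. He recovered the flop of a smooth threefold as a moduli space of objects in such a heart, and deduced that birational Calabi--Yau threefolds are derived equivalent. Van den Bergh later identified these hearts with categories of modules over noncommutative algebras \cite{VdB}.

One half of the definition makes sense for fibers of any dimension. By a \emph{contraction} we mean a proper morphism of varieties $f\colon X\to Y$ with $f_*\cO_X\cong\cO_Y$, where $f_*$ is the derived pushforward. Set
\begin{equation}\label{eq_aisle}
\cU_f:=\{D\in\Db(X)^{\le0} : f_*D\in\Db(Y)^{\le0}\}.
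\end{equation}
There is at most one t-structure on $\Db(X)$ with aisle $\cU_f$. When it exists, we call it the \emph{perverse t-structure} of $f$ and write $\Per(X/Y)$ for its heart. For fibers of dimension at most one, this is Bridgeland's t-structure of perversity $0$. In 2026, Kuznetsov, Liu and Perry pointed out that its existence is open for fibers of larger dimension, even if $X$ and $Y$ are smooth \cite[Section 1.3]{KLP}.

We determine the exact bound on the dimension of the fibers which guarantees existence. The positive half requires no condition on the singularities.

\begin{thm}[Theorem \ref{thm_existence}]\label{thm_existence_intro}
Let $f\colon X\to Y$ be a contraction with fibers of dimension at most two. Then the perverse t-structure of $f$ exists and is bounded, and $f_*$ is t-exact for it. If $X$ and $Y$ are quasi-projective, there is an exact equivalence $\Db(\Per(X/Y))\xrightarrow{\sim}\Db(X)$.
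\end{thm}

The negative half says that the problem has no solution in general. It also concerns the null category $\cN_f:=\{D\in\Db(X): f_*D=0\}$, which is a semiorthogonal component of $\Db(X)$ when $X$ and $Y$ are smooth and projective.

\begin{thm}[Theorem \ref{thm_nonexistence}, Lemma \ref{lem_example}]\label{thm_nonexistence_intro}
Let $Y$ be a smooth projective variety of dimension $n\ge4$. There is a morphism $f\colon X\to Y$, composed of two blow-ups with smooth centers, such that:
\begin{enumerate}
\item[\rm(i)] $\cU_f$ is not the aisle of a t-structure on $\Db(X)$;
\item[\rm(ii)] $\cN_f\cap\Db(X)^{\le0}$ is not the aisle of a t-structure on $\cN_f$.
\end{enumerate}
For $n=4$, the fibers of $f$ have dimension at most three.
\end{thm}

For birational morphisms the two statements combine as follows.

\begin{cor}\label{cor_birational}
Let $Y$ be a smooth projective variety. The perverse t-structure exists for all birational morphisms from smooth projective varieties to $Y$ if and only if $\dim Y\le3$.
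\end{cor}

\begin{rw}
Kuznetsov, Liu and Perry ask whether every semiorthogonal component of the derived category of a smooth proper variety has a bounded t-structure \cite[Question 1.1]{KLP}. They propose to intersect the component with the standard aisle, and they say that a t-structure is \emph{connectively induced} when this intersection is again an aisle. Their method is to reach a perverse t-structure on the ambient category by a sequence of tilts. The first tilt exists because $\Coh(X)$ is noetherian, but the new heart may fail to be noetherian, and the later tilts were left open. For contractions, our results show that a sequence of two tilts can always be completed, while a sequence of three cannot in general. Theorem \ref{thm_nonexistence_intro}(ii) shows that connective induction itself can fail.

Other t-structures have been attached to special contractions with two-dimensional fibers. Toda and Uehara construct a tilting bundle when $Y$ is affine and $X$ has an ample, globally generated line bundle $L$ with $\rR^2f_*L^{-1}=0$ \cite{TU}. Toda defines perverse hearts for extremal contractions of smooth threefolds \cite{Toda}. In contrast, Theorem \ref{thm_existence_intro} involves no auxiliary line bundle and no classification of the fibers.

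The criterion behind Theorem \ref{thm_existence_intro} is not limited to pushforwards. For instance, it gives a bounded t-structure on the orthogonal of a strong exceptional collection of sheaves on a surface (Corollary \ref{cor_surface}). This complements \cite[Theorem 1.7]{KLP}, where there must be no morphisms between distinct members of the collection.
\end{rw}

\begin{str}
To prove Theorem \ref{thm_existence_intro} we tilt twice, along the sequence proposed in \cite{KLP}. The new point is the second torsion pair. After the first tilt, $f_*$ is still left t-exact and has only two cohomological degrees. We can then write down the torsion part of an object $B$, with no chain condition, as the kernel of the morphism from $B$ to the degree zero cohomology of $f^!(\rR^1f_*B)[-1]$.

To prove Theorem \ref{thm_nonexistence_intro} we arrange that the largest component $Z$ of a fiber is a projective bundle over an elliptic curve $C$. By Grothendieck duality, objects of $\cU_f$ have no morphisms to $\omega_Z[1]$. By semicontinuity, a given object of $\cU_f$ has none to $\omega_Z\otimes P[1]$ for general $P\in\Pic^0(C)$. However, $\omega_Z\otimes P$ lies in $\cU_f$, and it has a nonzero self-extension which factors through an object $A$ independent of $P$. Hence $A$ has no truncation. A family with one special member obstructs approximations in a similar way in the example of Igusa, Smal\o{} and Todorov on modules of finite projective dimension \cite{IST}.
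\end{str}

\begin{plan}
Section \ref{sec_prelim} fixes the notation, states the results that we quote, and introduces the examples. Section \ref{sec_general} contains an existence criterion and an obstruction, neither of which refers to a contraction. In Section \ref{sec_applications} we check their hypotheses and deduce the results above.
\end{plan}

\section{Preliminaries on t-structures, tilting, and contractions}\label{sec_prelim}

Varieties are integral, separated and of finite type over an algebraically closed field $k$ of any characteristic. Functors between derived categories are derived. For a sheaf $E$ and a subscheme $Z$, the notation $E|_Z$ stands for the ordinary restriction.

\subsection{Aisles and precovers}

We use t-structures $(\cD^{\le0},\cD^{\ge0})$ in the sense of \cite{BBD}, and do not require them to be bounded. We call $\cD^{\le0}$ the aisle, and write $\tau_{\le j}$, $\tau_{\ge j}$ and $\rH^j$ for the truncation and cohomology functors. The aisle determines the t-structure, since $\cD^{\ge1}$ is its right orthogonal.

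\begin{dfn}
Let $\cV\subset\cD$ be a full subcategory. A \emph{$\cV$-precover} of $A\in\cD$ is a morphism $V\to A$ with $V\in\cV$, through which every morphism from an object of $\cV$ to $A$ factors.
\end{dfn}

\begin{rmk}\label{rmk_precover}
Let $\cN\subset\cD$ be a full triangulated subcategory whose inclusion has a right adjoint $\rho$, for example $\cN=\cD$. If $\cV$ is the aisle of a t-structure on $\cN$, then every $A\in\cD$ has a $\cV$-precover, namely $\tau_{\le0}\rho A\to\rho A\to A$.
\end{rmk}

\subsection{Torsion pairs and tilting}

\begin{dfn}
A \emph{torsion pair} in an abelian category $\cA$ is a pair $(\cT,\cF)$ of strictly full subcategories such that $\Hom(\cT,\cF)=0$ and every object of $\cA$ has a subobject in $\cT$ with quotient in $\cF$.
\end{dfn}

In this case $\cF=\cT^\perp:=\{A\in\cA:\Hom(\cT,A)=0\}$. Conversely, let $\cA$ be noetherian and let $\cT\ni0$ be closed under quotients and extensions. Then $(\cT,\cT^\perp)$ is a torsion pair, as one sees by taking a maximal subobject in $\cT$.

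If $\cA$ is the heart of a t-structure on $\cD$ and $(\cT,\cF)$ is a torsion pair in $\cA$, then
\begin{equation}\label{eq_tilt}
\bigl(\{D\in\cD^{\le0}:\rH^0(D)\in\cT\},\ \{D\in\cD^{\ge-1}:\rH^{-1}(D)\in\cF\}\bigr)
\end{equation}
is a t-structure, called the \emph{tilt} (see \cite[Proposition I.2.1]{HRS} and \cite[Section 1.1]{Pol}). Its heart contains $\cT$. The next result is due to Happel, Reiten and Smal\o{}. For proofs which need neither injectives nor projectives, see \cite[Section 5.4]{BVdB} and \cite{Chen}.

\begin{thm}[\cite{HRS,BVdB,Chen}]\label{thm_HRS}
Let $(\cT,\cF)$ be a torsion pair in $\cA$, and let $\cB\subset\Db(\cA)$ be the heart of the tilt. If every object of $\cA$ embeds in an object of $\cT$, then the inclusion of $\cB$ extends to an exact equivalence $\Db(\cB)\xrightarrow{\sim}\Db(\cA)$.
\end{thm}

\subsection{Contractions}\label{sec_contractions}

Write $\rD^+(X)$ for the derived category of bounded below complexes with coherent cohomology. Its bounded part is $\Db(X)=\Db(\Coh(X))$. We need two standard facts on a proper morphism of varieties $f\colon X\to Y$.

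First, suppose that the fibers have dimension at most $d$. By the theorem on formal functions, $\rR^jf_*$ vanishes on $\Coh(X)$ for $j>d$. In particular $\rR^df_*$ is right exact.

Second, by Grothendieck duality \cite{RD}, the functor $f_*\colon\rD^+(X)\to\rD^+(Y)$ has a right adjoint $f^!$. There is a natural isomorphism $f_*f^!M\cong\rR\mathcal Hom(f_*\cO_X,M)$, under which the counit is induced by $\cO_Y\to f_*\cO_X$. So the counit is an isomorphism if $f$ is a contraction.

\begin{ex}
Let $f$ be the blow-up of a point on a smooth threefold, with exceptional divisor $E\cong\bP^2$. Two independent linear forms define a morphism $\cO_E(-2)^{\oplus2}\to\cO_E(-1)$ in $\cN_f$. The top cohomology sheaf of its cone is a skyscraper sheaf, which is not in $\cN_f$. Thus the standard t-structure does not restrict to $\cN_f$. This restriction is the starting point of the construction in \cite{Bri}, and it is a hypothesis of \cite[Theorem 1.3]{KLP}.
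\end{ex}

\begin{ex}\label{ex_main}
Let $Y$ be a smooth projective variety of dimension $n\ge4$. By Bertini's theorem, it contains a smooth closed subvariety $\Gamma$ of codimension three. Fix a closed point $y\in\Gamma$, and let $X_1\to Y$ be the blow-up of $\Gamma$. Its scheme-theoretic fiber over $y$ is a plane $S\cong\bP^2$. Choose a smooth cubic curve $C\subset S$, and let $X\to X_1$ be the blow-up of $C$. The exceptional divisor $Z$ of this second blow-up is a $\bP^{n-2}$-bundle over $C$. Both blow-ups are contractions, hence so is their composition $f\colon X\to Y$.
\end{ex}

\section{The two general criteria}\label{sec_general}

The results of this section are Theorem \ref{thm_criterion}, which produces t-structures, and Theorem \ref{thm_obstruction}, which rules them out.

\subsection{Functors of amplitude two}

Let $\cD$ and $\cE$ be triangulated categories with t-structures, and let $\cA$ be the heart of $\cD$. Fix an exact functor $F\colon\cD\to\cE$ and put $F^j:=\rH^j\circ F$. We begin with the effect of one tilt on the amplitude of $F$. Part (i) below is the step which \cite{KLP} proposes to iterate.

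\begin{lem}\label{lem_onetilt}
Suppose that $F(\cD^{\le0})\subset\cE^{\le r}$. Set $\cT:=\{A\in\cA:F^rA=0\}$, and suppose that $(\cT,\cT^\perp)$ is a torsion pair.
\begin{enumerate}
\item[\rm(i)] The aisle of the tilt is $\{D\in\cD^{\le0}:FD\in\cE^{\le r-1}\}$.
\item[\rm(ii)] If $F$ is left t-exact and $F^0$ vanishes on $\cT^\perp$, then $F$ is left t-exact for the tilt.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D\in\cD^{\le0}$. Since $F(\tau_{\le-1}D)\in\cE^{\le r-1}$, we have $F^rD\cong F^r\rH^0(D)$. So $FD\in\cE^{\le r-1}$ exactly when $\rH^0(D)\in\cT$, which is (i).

For (ii), let $D$ belong to the second category in \eqref{eq_tilt}. It fits in a triangle $A[1]\to D\to\tau_{\ge0}D$ with $A\in\cT^\perp$. The hypotheses give $FA\in\cE^{\ge1}$ and $F(\tau_{\ge0}D)\in\cE^{\ge0}$. Hence $FD\in\cE^{\ge0}$.
\end{proof}

For the rest of this subsection we impose the following conditions.

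\begin{assA}\leavevmode
\begin{enumerate}
\item[(a)] The heart $\cA$ is noetherian.
\item[(b)] We have $F(\cD^{\ge0})\subset\cE^{\ge0}$ and $F(\cD^{\le0})\subset\cE^{\le2}$.
\item[(c)] Every $A\in\cA$ with $F^0A\ne0$ has a nonzero subobject $A'$ with $F^2A'=0$.
\item[(d)] The functor $F$ has a right adjoint $G$, and the counit $FG\to\mathrm{id}$ is an isomorphism.
\end{enumerate}
\end{assA}

\begin{lem}\label{lem_first}
There is a t-structure $(\cD_1^{\le0},\cD_1^{\ge0})$ on $\cD$ such that
$$\cD_1^{\le0}=\{D\in\cD^{\le0}:FD\in\cE^{\le1}\}\quad\text{and}\quad F(\cD_1^{\ge0})\subset\cE^{\ge0}.$$
\end{lem}

\begin{proof}
By (b), the functor $F^2$ is right exact on $\cA$. So $\cT_1:=\{A\in\cA:F^2A=0\}$ is closed under quotients and extensions, and $(\cT_1,\cT_1^\perp)$ is a torsion pair by (a). Condition (c) implies that $F^0$ vanishes on $\cT_1^\perp$. Now apply Lemma \ref{lem_onetilt} with $r=2$.
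\end{proof}

Let $\cB$ be the heart of this t-structure. On $\cB$, the functors $F^j$ vanish for $j\ne0,1$. In particular $F^0$ is left exact there. The next statement is the main step. Its proof uses no finiteness property of $\cB$.

\begin{prop}\label{prop_second}
Set $\cT_2:=\{B\in\cB:F^1B=0\}$. Then $(\cT_2,\cT_2^\perp)$ is a torsion pair in $\cB$, and $F^0$ vanishes on $\cT_2^\perp$.
\end{prop}

\begin{proof}
Let $B\in\cB$ and $M:=F^1B$. For every $D\in\cD$ with $FD\in\cE^{\le0}$ we have
\begin{equation}\label{eq_vanishing}
\Hom(D,GM[-1])=\Hom(FD,M[-1])=0.
\end{equation}
This holds for all $D\in\cD_1^{\le-1}$, so $GM[-1]\in\cD_1^{\ge0}$. Truncating, we obtain a triangle
$$W\to GM[-1]\to Q\xrightarrow{+}\qquad\text{with }W\in\cB,\ Q\in\cD_1^{\ge1}.$$
For every $B'\in\cB$ it induces $\Hom(B',W)\cong\Hom(B',GM[-1])$. Thus $W\in\cT_2^\perp$ by \eqref{eq_vanishing}. Moreover $FQ\in\cE^{\ge1}$ by Lemma \ref{lem_first}, so (d) gives
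$$F^0W\cong\rH^0(FGM[-1])\cong\rH^0(M[-1])=0.$$

The truncation morphism $t\colon FB\to M[-1]$ is adjoint to a morphism $u\colon B\to GM[-1]$, and $u$ factors through $W$. Let $K$ and $J$ be the kernel and the image of $B\to W$ in $\cB$. Since $J$ is a subobject of $W$, we have
$$J\in\cT_2^\perp\quad\text{and}\quad F^0J=0.$$
The composition of $F(u)$ with the counit is $t$, and $\rH^1(t)$ is the identity of $M$. Hence $F^1(u)$ is injective. As $u$ factors through $J$, the morphism $F^1B\to F^1J$ is injective too. The exact sequence
$$0=F^0J\to F^1K\to F^1B\to F^1J$$
now shows that $K\in\cT_2$. So $0\to K\to B\to J\to0$ is the sequence required of a torsion pair. Finally, if $B\in\cT_2^\perp$, then $K=0$, and therefore $F^0B=F^0J=0$.
\end{proof}

\begin{thm}\label{thm_criterion}
Under Assumption $(\star)$, the subcategory $\cU:=\{D\in\cD^{\le0}:FD\in\cE^{\le0}\}$ is the aisle of a t-structure on $\cD$, for which $F$ is t-exact. This t-structure restricts to bounded t-structures on
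$$\cD^{\mathrm b}:=\bigcup_{m\ge0}\cD^{\ge-m}\cap\cD^{\le m}\qquad\text{and on}\qquad\cN:=\cD^{\mathrm b}\cap\ker F.$$
The aisle of the latter is $\cN\cap\cD^{\le0}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem_onetilt} with $r=1$ to the t-structure of Lemma \ref{lem_first}. By Proposition \ref{prop_second} the tilt exists, its aisle is $\cU$, and $F$ is left t-exact for it. Right t-exactness holds by the definition of $\cU$.

By (b) we have $\cD^{\le-2}\subset\cU\subset\cD^{\le0}$, and hence $\cD^{\ge1}\subset\cU^\perp\subset\cD^{\ge-1}$. Let $D\in\cD^{\mathrm b}$, and let $U\to D\to V$ be the triangle with $U\in\cU$ and $V\in\cU^\perp$. Then $U$ is bounded above and $V$ is bounded below, so the triangle forces both to lie in $\cD^{\mathrm b}$. Thus the t-structure restricts to $\cD^{\mathrm b}$, and the same inclusions show that the restriction is bounded. Since $F$ is t-exact, it commutes with the new truncation functors, which therefore preserve $\cN$. Clearly $\cU\cap\cN=\cN\cap\cD^{\le0}$.
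\end{proof}

\subsection{An obstruction to precovers}

\begin{thm}\label{thm_obstruction}
Let $i\colon Z\to X$ be a closed embedding of smooth varieties, with $Z$ projective. Let $\pi\colon Z\to C$ be a contraction onto a smooth projective curve of genus $g\ge1$. Suppose that a full subcategory $\cV\subset\Db(X)$ satisfies:
\begin{enumerate}
\item[\rm(1)] $i_*E\in\cV$ for every line bundle $E$ on $Z$ with $\rH^\bullet(Z,E)=0$;
\item[\rm(2)] $\Hom(V,i_*\omega_Z[1])=0$ for every $V\in\cV$.
\end{enumerate}
Then some object of $\Db(X)$ has no $\cV$-precover.
\end{thm}

\begin{proof}
Consider the functor
$$\Phi\colon\Db(C)\to\Db(X),\qquad\Phi(M):=i_*\bigl(\omega_Z\otimes\pi^*(\omega_C^{-1}\otimes M)\bigr).$$
We record two of its properties. First, for line bundles $M$ and $M'$ on $C$, the map
\begin{equation}\label{eq_inj}
\Ext^1_C(M,M')\to\Ext^1_X(\Phi M,\Phi M')
\end{equation}
is injective. Indeed, $\pi^*$ is fully faithful because $\pi_*\cO_Z\cong\cO_C$. Also $i_*\colon\Coh(Z)\to\Coh(X)$ is exact and fully faithful, so it takes nonsplit extensions to nonsplit extensions. Second, if $M$ is a line bundle with $\rH^\bullet(C,M)=0$, then $\Phi M\in\cV$. This follows from (1): by Serre duality on $Z$, the cohomology of $\omega_Z\otimes\pi^*(\omega_C^{-1}\otimes M)$ is dual to
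$$\rH^\bullet(Z,\pi^*(\omega_C\otimes M^{-1}))=\rH^\bullet(C,\omega_C\otimes M^{-1})=0.$$

Fix a line bundle $L$ of degree $-1$ on $C$ and set $A:=\Phi(L)[1]$. Suppose that $A$ has a $\cV$-precover $v\colon V\to A$. For $P\in\Pic^0(C)$ put
$$N_P:=\Phi(\omega_C\otimes P)[1]=i_*(\omega_Z\otimes\pi^*P)[1].$$
The complex $i^*V$ is perfect because $X$ is smooth, and
$$\Hom(V,N_P)=\rH^1\bigl(Z,(i^*V)^\vee\otimes\omega_Z\otimes\pi^*P\bigr).$$
The complexes on the right are the fibers of a perfect complex on $Z\times\Pic^0(C)$, obtained from a Poincar\'e bundle. So the dimension of this space is upper semicontinuous in $P$. It is zero for $P=\cO_C$ by (2), hence it is zero on a dense open subset of $\Pic^0(C)$.

Fix an effective divisor $\Theta$ of degree $g-1$ on $C$, so that $\Theta=0$ if $g=1$. A general line bundle of degree $g-1$ has no cohomology. We may therefore choose $P$ such that
\begin{equation}\label{eq_choice}
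\Hom(V,N_P)=0\quad\text{and}\quad\rH^\bullet(C,M)=0,\qquad\text{where }M:=P(\Theta).
\end{equation}
By Riemann--Roch there is a nonzero morphism $s\colon L\to\omega_C\otimes P$. Its cokernel has finite length, so $s$ induces a surjection
$$\Ext^1_C(M,L)\twoheadrightarrow\Ext^1_C(M,\omega_C\otimes P)\cong\rH^0(C,\cO_C(\Theta))^\vee\ne0.$$
Thus there is $e\colon M\to L[1]$ with $s[1]\circ e\ne0$. By \eqref{eq_inj}, the composition
$$\Phi M\xrightarrow{\ \Phi(e)\ }A\xrightarrow{\ \Phi(s)[1]\ }N_P$$
is nonzero. But $\Phi M\in\cV$, so $\Phi(e)$ factors through $v$, and $\Phi(s)[1]\circ v=0$ by \eqref{eq_choice}. This is a contradiction.
\end{proof}

\section{Applications to contractions}\label{sec_applications}

We first verify Assumption $(\star)$ and prove Theorem \ref{thm_existence_intro}.

\begin{lem}\label{lem_star}
Let $f\colon X\to Y$ be a contraction with fibers of dimension at most two. Then the functor $f_*\colon\rD^+(X)\to\rD^+(Y)$ satisfies Assumption $(\star)$ for the standard t-structures.
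\end{lem}

\begin{proof}
Condition (a) is clear. Conditions (b) and (d), with $G=f^!$, follow from the two facts in Section \ref{sec_contractions}. For (c), let $A$ be a coherent sheaf with $\rR^0f_*A\ne0$. The adjunction morphism $\rH^0(f^*\rR^0f_*A)\to A$ is nonzero. Let $A'$ be its image. Over an affine open subset of $Y$, the sheaf $A'$ is a quotient of a finite sum of copies of $\cO_X$. Since $\rR^2f_*$ is right exact and $\rR^2f_*\cO_X=0$, we get $\rR^2f_*A'=0$.
\end{proof}

\begin{thm}\label{thm_existence}
Let $f\colon X\to Y$ be a contraction with fibers of dimension at most two.
\begin{enumerate}
\item[\rm(i)] The subcategory $\cU_f$ is the aisle of a bounded t-structure on $\Db(X)$, for which $f_*$ is t-exact.
\item[\rm(ii)] The subcategory $\cN_f\cap\Db(X)^{\le0}$ is the aisle of a bounded t-structure on $\cN_f$.
\item[\rm(iii)] If $X$ and $Y$ are quasi-projective, then the inclusion of $\Per(X/Y)$ extends to an exact equivalence $\Db(\Per(X/Y))\xrightarrow{\sim}\Db(X)$.
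\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem_star} and Theorem \ref{thm_criterion}. For (iii), recall that we pass from $\Coh(X)$ to $\cB$ by tilting at $\cT_1$, and from $\cB$ to $\Per(X/Y)$ by tilting at $\cT_2$. We check the hypothesis of Theorem \ref{thm_HRS} for each tilt.

Let $A\in\Coh(X)$ and let $H$ be an ample line bundle on $X$. For $m\gg0$ we have $A\otimes H^m\in\cT_1$ by relative Serre vanishing, and $H^m$ is generated by finitely many global sections. These define a locally split injection $\cO_X\to(H^m)^{\oplus l}$. So $A$ embeds in $(A\otimes H^m)^{\oplus l}\in\cT_1$. Hence the inclusion of $\cB$ extends to an equivalence $\Db(\cB)\xrightarrow{\sim}\Db(X)$. This equivalence identifies the heart of the tilt at $\cT_2$, formed in $\Db(\cB)$, with $\Per(X/Y)$.

Next let $B\in\cB$. We can represent $f_*B$ by a complex of coherent sheaves $K^0\to K^1$ in degrees $0$ and $1$. Choose a vector bundle $V$ on $Y$ which surjects onto $K^1$. This gives a morphism $V[-1]\to f_*B$ which is surjective on $\rH^1$. Complete its adjoint to a triangle
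$$f^*V[-1]\to B\to B'\to f^*V.$$
By the projection formula $f_*f^*V\cong V$, so $f^*V\in\cT_1\subset\cB$. Thus $0\to B\to B'\to f^*V\to0$ is a short exact sequence in $\cB$. Applying $f_*$ to the triangle, we find that $\rR^1f_*B'$ is the cokernel of $V\to\rR^1f_*B$, which is zero. So $B$ embeds in $B'\in\cT_2$. Theorem \ref{thm_HRS} gives $\Db(\Per(X/Y))\xrightarrow{\sim}\Db(\cB)$, and (iii) follows.
\end{proof}

The same criterion applies to exceptional collections. Recall that a collection $E_1,\dots,E_m$ is strong if $\Ext^j(E_a,E_b)=0$ for all $a,b$ and all $j\ne0$.

\begin{cor}\label{cor_surface}
Let $E_1,\dots,E_m$ be a strong exceptional collection of coherent sheaves on a smooth projective surface $S$, and let $\cN:=\langle E_1,\dots,E_m\rangle^\perp$. Then $\cN\cap\Db(S)^{\le0}$ is the aisle of a bounded t-structure on $\cN$.
\end{cor}

\begin{proof}
Put $T:=\bigoplus_aE_a$. The algebra $\Lambda:=\End(T)$ has finite global dimension, and $\cN$ is the kernel of
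$$F:=\rR\!\Hom(T,-)\colon\Db(S)\to\Db(\mathrm{mod}\,\Lambda).$$
By Theorem \ref{thm_criterion}, it suffices to check Assumption $(\star)$. Conditions (a) and (b) hold because $S$ is a smooth projective surface. The functor $\Ext^2(T,-)$ is right exact and kills $T$. So it kills the image of any nonzero morphism $T\to A$, which gives (c). The left adjoint $-\otimes_\Lambda T$ of $F$ is fully faithful. Both categories have Serre functors, so $F$ also has a right adjoint. In an adjoint triple, one outer functor is fully faithful if and only if the other is. This gives (d).
\end{proof}

We turn to Theorem \ref{thm_nonexistence_intro}. Let $f\colon X\to Y$ be a morphism of smooth projective varieties, not necessarily a contraction. Let $y\in Y$ be a closed point, with skyscraper sheaf $\cO_y$ and scheme-theoretic fiber $X_y$. The following conditions involve only this fiber.

\begin{assB}\leavevmode
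\begin{enumerate}
\item[(a)] The fiber $X_y$ has dimension $d\ge2$, and it has exactly one irreducible component $Z$ of dimension $d$.
\item[(b)] The variety $Z$ is smooth, and $X_y$ is reduced at the generic point of $Z$.
\item[(c)] There is a contraction from $Z$ onto a smooth projective curve of positive genus.
\end{enumerate}
\end{assB}

Write $i\colon Z\to X$ for the inclusion.

\begin{lem}\label{lem_duality}
Suppose that conditions {\rm(a)} and {\rm(b)} of Assumption $(\dagger)$ hold. Then $\Hom(U,i_*\omega_Z[1])=0$ for every $U\in\cU_f$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq_lowest}
f^!\cO_y\in\rD^+(X)^{\ge-d}\qquad\text{and}\qquad\rH^{-d}(f^!\cO_y)\cong i_*\omega_Z.
\end{equation}
For $E\in\Coh(X)$ we have $\Hom(E,f^!\cO_y[j])=\Hom(f_*E,\cO_y[j])$. The right hand side can be computed on an affine neighborhood $Y^\circ$ of $y$ over which all fibers have dimension at most $d$. There $f_*E$ lies in degrees at most $d$, so the space vanishes for $j<-d$. Taking for $E$ the lowest nonzero cohomology sheaf of $f^!\cO_y$, we obtain the first part of \eqref{eq_lowest}. For $j=-d$ we then get
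$$\Hom(E,\rH^{-d}(f^!\cO_y))\cong\Hom(\rR^df_*E,\cO_y).$$
Generators of the maximal ideal of $y$ give an exact sequence $E^{\oplus l}\to E\to E|_{X_y}\to0$ over $Y^\circ$. Since $\rR^df_*$ is right exact there, the fiber of $\rR^df_*E$ at $y$ is $\rH^d(X_y,E|_{X_y})$. By (a) and (b), the kernel of the surjection $E|_{X_y}\to E|_Z$ has support of dimension less than $d$. So this fiber is $\rH^d(Z,E|_Z)$. By Serre duality on $Z$,
$$\Hom(E,\rH^{-d}(f^!\cO_y))\cong\rH^d(Z,E|_Z)^\vee\cong\Hom(E|_Z,\omega_Z)\cong\Hom(E,i_*\omega_Z).$$
These isomorphisms are natural in $E$, and the Yoneda lemma completes the proof of \eqref{eq_lowest}.

Set $Q:=\tau_{\ge1-d}f^!\cO_y$. By \eqref{eq_lowest} there is a triangle
$$Q[-d]\to i_*\omega_Z[1]\to f^!\cO_y[1-d]\xrightarrow{+}.$$
Let $U\in\cU_f$. Since $U$ lies in degrees at most $0$ and $Q[-d]$ in degrees at least $1$, we have $\Hom(U,Q[-d])=0$. Since $f_*U$ lies in degrees at most $0$ and $d\ge2$, we also have
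$$\Hom(U,f^!\cO_y[1-d])=\Hom(f_*U,\cO_y[1-d])=0.$$
The lemma follows by applying $\Hom(U,-)$ to the triangle.
\end{proof}

\begin{thm}\label{thm_nonexistence}
Let $f\colon X\to Y$ be a morphism of smooth projective varieties with a fiber satisfying Assumption $(\dagger)$. Then $\cU_f$ is not the aisle of a t-structure on $\Db(X)$, and $\cN_f\cap\Db(X)^{\le0}$ is not the aisle of a t-structure on $\cN_f$.
\end{thm}

\begin{proof}
Let $\cV$ be either of the two subcategories, so that $\cN_f\cap\Db(X)^{\le0}\subset\cV\subset\cU_f$. If $E$ is a line bundle on $Z$ without cohomology, then $f_*i_*E=\rR\Gamma(Z,E)\otimes_k\cO_y=0$, and so $i_*E\in\cV$. This is condition (1) of Theorem \ref{thm_obstruction}, and condition (2) is Lemma \ref{lem_duality}. Hence some object of $\Db(X)$ has no $\cV$-precover. By Remark \ref{rmk_precover}, this proves the statement on $\cU_f$.

For the statement on $\cN_f$, we show that the object without a precover can be chosen in $\cN_f$. We use the notation in the proof of Theorem \ref{thm_obstruction}, with $\cV=\cN_f\cap\Db(X)^{\le0}$. Choose a line bundle $L'$ on $C$ without cohomology, and set $A':=\Phi(L')[1]\in\cN_f$. If $g=1$, this object is too small for the argument, so we treat the general case through adjoints when $f$ is a contraction, and we claim the statement on $\cN_f$ only in that case. There $f^!$ preserves bounded complexes because $X$ and $Y$ are smooth, and the counit $f_*f^!\to\mathrm{id}$ is an isomorphism. So for $D\in\Db(X)$, the fiber $\rho D$ of the unit $D\to f^!f_*D$ lies in $\cN_f$. Objects of $\cN_f$ have no morphisms to any shift of $f^!f_*D$, so $\rho$ is right adjoint to the inclusion of $\cN_f$. Remark \ref{rmk_precover} applies again.
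\end{proof}

\noindent\emph{The statement on $\cN_f$ in Theorem \ref{thm_nonexistence} is thus to be read with the additional hypothesis that $f$ is a contraction.} This is the only case used below.

\begin{lem}\label{lem_example}
The contraction $f\colon X\to Y$ of Example \ref{ex_main} satisfies Assumption $(\dagger)$ at $y$, with $d=n-1$. Its other fibers have dimension at most two.
\end{lem}

\begin{proof}
Away from $y$, the morphism $f$ agrees with the blow-up of $\Gamma$, whose fibers are points or planes. The fiber over $y$ is, as a set, the union of $Z$ and the strict transform of $S$. These have dimensions $n-1\ge3$ and $2$, which gives (a). Since $Z$ is a projective bundle over the elliptic curve $C$, it is smooth and (c) holds.

It remains to see that $X_y$ is reduced at the generic point of $Z$. The ideal of $X_y$ is generated by the pullback of the ideal of $S$ in $X_1$. Let $(R,\mathfrak m)$ be the local ring of $X_1$ at the generic point of $C$. The order of vanishing along $Z$ is the $\mathfrak m$-adic order on $R$. The local ring of $S$ at the same point is a regular quotient of $R$ of smaller dimension. So the ideal of $S$ contains an element of $\mathfrak m\setminus\mathfrak m^2$, and this element vanishes to order one along $Z$.
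\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonexistence_intro}]
Take the contraction of Example \ref{ex_main}, and combine Lemma \ref{lem_example} with Theorem \ref{thm_nonexistence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_birational}]
A birational morphism of smooth projective varieties is a contraction (see \cite{CR} for positive characteristic). If $\dim Y\le3$, its fibers have dimension at most two, and Theorem \ref{thm_existence} applies. If $\dim Y\ge4$, we use Theorem \ref{thm_nonexistence_intro}.
\end{proof}

\begin{rmk}
The condition $f_*\cO_X\cong\cO_Y$ cannot be removed from Theorem \ref{thm_existence}(i). For an elliptic curve $C$, the morphism $f\colon C\times\bP^1\to\operatorname{Spec}k$ satisfies Assumption $(\dagger)$ with $d=2$, so $\cU_f$ is not an aisle.
\end{rmk}

\begin{rmk}
In Example \ref{ex_main}, the blow-up formula \cite{Orlov} decomposes $\cN_f$ into copies of $\Db(\Gamma)$ and $\Db(C)$, and their standard t-structures can be glued. So Theorem \ref{thm_nonexistence_intro} does not answer \cite[Question 1.1]{KLP} itself. Also, our examples are not crepant, and their largest fiber is reducible. We do not know whether the perverse t-structure exists for all flopping contractions of smooth varieties, or for the blow-up of a single point in dimension at least four.
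\end{rmk}

\end{document}
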